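\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exa}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\csm}{\operatorname{csm}}
\newcommand{\shRVol}{\operatorname{shRVol}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\cS{\mathcal S}
\def\cQ{\mathcal Q}

\begin{document}

\title{Extremal values and geography of Chern numbers of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The logarithmic Chern numbers of a hyperplane arrangement depend only on its matroid, and tropical intersection theory defines them for every matroid. We prove Mannino's conjecture that, for given rank and size, every Chern number is maximized in absolute value by the uniform matroid and by no other. We also prove Eur's conjecture on the minimum of the closely related shifted rank volume.

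In rank three, we determine which pairs $(c_1^2,c_2)$ occur, apart from two strips of width $6c_2^{1/4}$ and $c_2^{0.51}$ along the boundary of the admissible region and finitely many further pairs. Finally, we exhibit infinitely many pairs that occur for matroids but not for line arrangements over any field. This answers a question of Mannino in the negative.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Chern numbers of matroids}

The complement of a complex hyperplane arrangement has a compactification with normal crossing boundary, and hence logarithmic Chern numbers. For line arrangements they appear in Hirzebruch's construction of surfaces of general type \cite{Hir}. L\'opez de Medrano, Rinc\'on and Shaw \cite{LRS} defined the underlying characteristic classes for an arbitrary matroid $M$ of rank $r$. These are tropical fans $\csm_k(M)$ of dimensions $k=0,\ldots,r-1$, contained in the Bergman fan of $M$. Mannino \cite{Man} introduced their intersection numbers in this fan.

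\begin{defin}
Let $M$ be a loopless matroid of rank $r\geqslant 2$, and let $\lambda=(\lambda_1,\ldots,\lambda_k)$ be a partition of $r-1$. The {\bf Chern number} $c_\lambda(M)$ is
$$(-1)^{r-1}\deg\bigl(\csm_{r-1-\lambda_1}(M)\cdot\ldots\cdot\csm_{r-1-\lambda_k}(M)\bigr).$$
\end{defin}

The sign is absent in \cite{Man}; we include it to make the numbers non-negative.

\begin{exa}\label{exrank3}
A simple matroid of rank three is a finite {\it linear space}: a set of points, not all collinear, in which any two points lie on exactly one line and every line has at least two points. If it has $n$ points, then, by \cite{Man},
$$c_1^2=9-5n+\sum_L(3|L|-4),\qquad c_2=3-2n+\sum_L(|L|-1),\eqno{(1)}$$
where $L$ runs over the lines.
\end{exa}

Three problems about these numbers are posed in \cite{Man}: a conjecture on their maximal values, the question of which pairs $(c_1^2,c_2)$ occur in rank three, and the question of whether all such pairs come from representable matroids. We take them in this order. The Chern numbers of the ordinary tangent class of a matroid, studied in \cite{CL}, are different invariants.

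\subsection{Extremal values}

Denote the uniform matroid of rank $r$ on $n$ elements by $U_{r,n}$.

\begin{theor}[Mannino's conjecture]\label{thmax}
For every loopless matroid $M$ of rank $r\geqslant2$ on $n$ elements and every partition $\lambda$ of $r-1$,
$$0\leqslant c_\lambda(M)\leqslant c_\lambda(U_{r,n})=\prod_i\binom{n-r+\lambda_i-1}{\lambda_i}.$$
The lower bound is attained if and only if $M$ is disconnected, and the upper bound if and only if $M=U_{r,n}$.
\end{theor}

The value of $c_\lambda(U_{r,n})$ and the inequalities for $r=3$ are due to Mannino. For $\lambda=(r-1)$, the Chern number is Crapo's beta invariant, and the upper bound goes back to Brylawski \cite{Bry}. The mechanism of the proof is visible in a small case.

\begin{exa}
Let $M$ consist of two three-point lines with a common point. Its base polytope is obtained from the hypersimplex of $U_{3,5}$ by cutting off two vertices. Each removed piece is the base polytope of $U_{3,4}$ with one element doubled. The pairs $(c_1^2,c_2)$ of the three pieces add up to that of $U_{3,5}$:
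$$(2,1)+(1,1)+(1,1)=(4,3).$$
\end{exa}

In general, Chern numbers add up over the maximal cells of a matroid subdivision, and every cell contributes a positive amount. Speyer \cite{Sp1}, \cite{Sp2} used this scheme for the beta invariant and its refinements. The properties of tautological classes proved by Berget, Eur, Spink and Tseng \cite{BEST} allow us to apply it to all Chern numbers, with no assumption of representability.

Our second extremal result concerns the {\it shifted rank volume} of Eur \cite{Eur}:
$$\shRVol(M)=\deg\Bigl(\sum_F\rk(F)\,x_F\Bigr)^{r-1}.$$
Here $x_F$ are the generators of the Chow ring of $M$, indexed by the non-empty proper flats. The divisor in parentheses is the logarithmic canonical class plus $r$ times the hyperplane class. The maximum of this volume is treated in \cite{Eur}, and the following statement is Conjecture 5.9 there.

\begin{theor}[Eur's conjecture]\label{thmin}
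For every simple matroid $M$ of rank $r\geqslant 2$ on $n$ elements,
$$\shRVol(M)\geqslant r^{r-2}\bigl((n-r+1)(r-1)+1\bigr),$$
with equality if and only if $M\cong U_{r-2,r-2}\oplus U_{2,n-r+2}$.
\end{theor}

\subsection{Geography in rank three}

For surfaces of general type, Persson \cite{Per} realized the admissible pairs of Chern numbers throughout a large sector. For line arrangements, Eterovi\'c, Figueroa and Urz\'ua \cite{EFU} studied the accumulation points of the slope $c_1^2/c_2$ and proved the bounds
$$\frac{2n-6}{n-2}\,c_2\leqslant c_1^2\leqslant 3c_2.$$
Mannino extended them to all simple matroids of rank three. The right one is the de Bruijn--Erd\H{o}s theorem \cite{dBE}. Since $c_2\leqslant\binom{n-2}{2}\leqslant (n-2)^2/2$, they imply
$$2c_2-\sqrt{2c_2}\leqslant c_1^2\leqslant 3c_2.\eqno{(2)}$$
We show that nearly all of this region is filled.

\begin{theor}\label{thgeo}
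For every sufficiently large integer $b$ and every integer $a$ with
$$2b-\sqrt{2b}+6b^{1/4}\leqslant a\leqslant 3b-b^{0.51},$$
there is a simple matroid of rank three with $c_1^2=a$ and $c_2=b$.
\end{theor}

\begin{rem}
For a given $c_2=b$, the theorem leaves undecided a fraction $O(b^{-0.49})$ of the values of $c_1^2$ allowed by (2). We do not give a complete list of pairs. As observed in \cite{Man}, such a list would determine the orders of all finite projective planes, because these planes are the connected matroids with $c_1^2=3c_2$.
\end{rem}

\subsection{Relation to representability}

A non-representable matroid may share its Chern numbers with a representable one. This happens for the non-Pappus matroid \cite{Man} and for all known non-Desarguesian planes. Mannino asked whether it always happens; a positive answer would imply the prime power conjecture for projective planes. The answer is negative.

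\begin{theor}\label{threp}
For every prime power $q\geqslant3$, the pair
$$(c_1^2,c_2)=(3q^3-3q^2-q,\;q^3-q^2)$$
occurs for a simple matroid of rank three, but for no matroid of rank three representable over a field.
\end{theor}

\section{Extremal Chern numbers}

Section \ref{Staut} collects the facts that we need from \cite{BEST}, and Section \ref{Sadd} derives positivity and additivity of Chern numbers. Theorems \ref{thmax} and \ref{thmin} are proved in Sections \ref{Smax} and \ref{Smin}.

\subsection{Tautological classes}\label{Staut}

Fix a set $E$ of $n\geqslant 2$ elements, and let $X_E$ be the permutohedral variety, of dimension $n-1$. Its Chow ring is the ring of continuous piecewise polynomial functions on the braid fan in $\R^E$, modulo the ideal generated by the linear functions.

Let $M$ be a matroid of rank $r$ on $E$, possibly with loops. For $w\in\R^E$ with distinct coordinates, let $B(w)$ be the basis of maximal $w$-weight. The {\bf tautological Chern classes} $c_i(\cS_M^\vee)$ and $c_i(\cQ_M)$ are the classes of the degree $i$ parts of
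$$\prod_{e\in B(w)}(1+w_e)\qquad\mbox{and}\qquad\prod_{e\notin B(w)}(1-w_e).$$
For non-negative integers $\lambda_1,\ldots,\lambda_k$ with sum $r-1$, set
$$c_\lambda(M)=\int_{X_E}c_{\lambda_1}(\cS_M^\vee)\ldots c_{\lambda_k}(\cS_M^\vee)\,c_{n-r}(\cQ_M).\eqno{(3)}$$
Denote the base polytope of $M$ by $P(M)$.

\begin{theor}[\cite{BEST}]\label{thbest}
1) (Theorem C.) The Bergman class of $M$ is $c_{n-r}(\cQ_M)$, and $\csm_{r-1-i}(M)=(-1)^ic_i(\cS^\vee_M)\,c_{n-r}(\cQ_M)$.

2) (Theorem A.) The number $c_{(r-1)}(M)$ is the beta invariant $\beta(M)$.

3) (Section 5.) Every polynomial in the tautological Chern classes is valuative. Thus a linear relation among the indicator functions of base polytopes of rank $r$ matroids on $E$ implies the same relation among their numbers $c_\lambda$.

4) (Theorem 9.13.) For connected $M$, the polynomial $\sum_\lambda c_\lambda(M)z_1^{\lambda_1}\ldots z_k^{\lambda_k}$ is denormalized Lorentzian. In particular, its coefficients are non-negative, and, when all but two entries of $\lambda$ are fixed, they form a sequence with no internal zeros.
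\end{theor}

The intersection product on the Bergman fan of a loopless matroid corresponds to the product in its Chow ring under Poincar\'e duality \cite{AHK}. By Part 1, formula (3) therefore agrees with the definition in the introduction.

\subsection{Positivity and additivity}\label{Sadd}

\begin{lemma}\label{lpos}
We have $c_\lambda(M)=0$ if $M$ is disconnected, and $c_\lambda(M)>0$ if $M$ is connected.
\end{lemma}

{\sc Proof.} Let $M=M_1\oplus M_2$ on $E=E_1\sqcup E_2$, and choose $e_j\in E_j$. The set $B_j(w)=B(w)\cap E_j$ depends only on the order of the coordinates indexed by $E_j$. Modulo the ideal generated by linear functions,
$$\prod_{e\in B_j(w)}(1+w_e)\equiv\prod_{e\in B_j(w)}(1+w_e-w_{e_j}),$$
and the right hand side is pulled back from $X_{E_j}$. The same applies to the factors of $c(\cQ_M)$. So the integrand in (3) is pulled back from $X_{E_1}\times X_{E_2}$. It has degree $n-1$, while this product has dimension $n-2$, so it vanishes.

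Now let $M$ be connected. We use induction on the number of non-zero entries of $\lambda$. If there is one, then $c_\lambda(M)=\beta(M)$, which is positive for connected matroids \cite{Cr}. Otherwise, we may assume $\lambda_1,\lambda_2>0$. The coefficients with indices
$$(\lambda_1+\lambda_2,0,\lambda_3,\ldots)\qquad\mbox{and}\qquad(0,\lambda_1+\lambda_2,\lambda_3,\ldots)$$
are positive by induction. By Theorem \ref{thbest}(4), so is the coefficient $c_\lambda(M)$ between them. $\quad\Box$

\begin{prop}\label{padd}
Let $M$ be connected, and let $P(M_1),\ldots,P(M_s)$ be the maximal cells of a subdivision of $P(M)$ into base polytopes. Then
$$c_\lambda(M)=c_\lambda(M_1)+\ldots+c_\lambda(M_s),$$
and all the summands are positive.
\end{prop}

{\sc Proof.} The indicator function of $P(M)$ is the sum of the indicator functions of the cells not contained in its boundary, taken with the signs $(-1)^{\rm codim}$. Apply Theorem \ref{thbest}(3) to this relation. The dimension of a base polytope is $n$ minus the number of connected components of the matroid. Hence the maximal cells correspond to connected matroids, and all other cells to disconnected ones. The statement now follows from Lemma \ref{lpos}. $\quad\Box$

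\subsection{The maximum}\label{Smax}

We use Speyer's corank subdivision \cite{Sp0}, and recall its construction.

\begin{lemma}\label{lcorank}
For every matroid $M$ of rank $r\geqslant2$ on $E$, the hypersimplex $P(U_{r,n})$ has a subdivision into base polytopes in which $P(M)$ is a cell.
\end{lemma}

{\sc Proof.} Lift the vertex of the hypersimplex corresponding to an $r$-element set $I$ to the height $r-\rk_M(I)$, and project the lower faces of the convex hull. The heights are non-negative and vanish exactly at the bases of $M$, so $P(M)$ is a cell.

By \cite[Proposition 2.2]{Sp1}, all cells are base polytopes if the heights satisfy the three-term tropical Pl\"ucker relations. These require that, for every $(r-2)$-element set $S$ and distinct $i,j,k,l\notin S$, the maximum of
$$\rk(ij)+\rk(kl),\qquad \rk(ik)+\rk(jl),\qquad \rk(il)+\rk(jk)$$
be attained at least twice, where the ranks are taken in $M/S$. Each sum equals the number of non-loops among $i,j,k,l$ minus the number of parallel pairs among its two pairs. Since parallelism is transitive, the numbers of parallel pairs are, up to order,
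$$(0,0,0),\quad(1,0,0),\quad(2,0,0),\quad(1,1,1)\quad\mbox{or}\quad(2,2,2).$$
In each case their minimum is attained at least twice. $\quad\Box$

\vspace{1ex}

{\sc Proof of Theorem \ref{thmax}.} The lower bound and its equality case are Lemma \ref{lpos}. Suppose that $M\ne U_{r,n}$. Then $n>r$, so $U_{r,n}$ is connected and $c_\lambda(U_{r,n})>0$. This settles the case of disconnected $M$.

If $M$ is connected, then $P(M)$ is a maximal cell of the subdivision in Lemma \ref{lcorank}. It is not the whole hypersimplex, so there is another maximal cell. Proposition \ref{padd} gives $c_\lambda(M)<c_\lambda(U_{r,n})$. $\quad\Box$

\subsection{The minimum of the shifted rank volume}\label{Smin}

Let $M$ be a simple matroid of rank $r$ on $n$ elements, and put $\nu=n-r$. We refer to the flats of rank two as lines, and set
$$\Delta(M)=\nu^2-\sum_L(|L|-2)^2,$$
where $L$ runs over the lines.

\begin{lemma}\label{lDelta}
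We have $\Delta(M)\geqslant0$. If $\Delta(M)=0$, then $M\cong U_{r-2,r-2}\oplus U_{2,\nu+2}$.
\end{lemma}

{\sc Proof.} We use induction on $\nu$. For $\nu=0$, the matroid is $U_{r,r}$ and the statement is clear. For $\nu>0$, choose an element $e$ that is not a coloop. Let $L_1,\ldots,L_s$ be the lines through $e$ with at least three points. Then
$$\Delta(M)-\Delta(M\setminus e)=2\nu-1-\sum_i(2|L_i|-5)=2\Bigl(\nu-\sum_i(|L_i|-2)\Bigr)+s-1.$$
For $s=0$ this is positive. For $s>0$, the union of the $L_i$ has $1+\sum_i(|L_i|-1)$ elements and rank at most $1+s$. Its nullity does not exceed $\nu$, so $\sum_i(|L_i|-2)\leqslant\nu$. Thus the difference is non-negative, and it vanishes only if $s=1$ and $|L_1|-2=\nu$. In that case $L_1$ has the same nullity as $M$, so all elements outside $L_1$ are coloops. $\quad\Box$

\vspace{1ex}

{\sc Proof of Theorem \ref{thmin}.} For $r=2$ the only simple matroid is $U_{2,n}$, whose volume is $n$. Let $r\geqslant3$. Recall that the class $\alpha=\sum_{F\ni e}x_F$ does not depend on $e$, and that $x_Fx_G=0$ for incomparable flats. Choose a basis $B$ and put
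$$K=\sum_F\bigl(\rk F-|F\cap B|\bigr)x_F,\qquad\mbox{so that}\qquad \sum_F\rk(F)\,x_F=K+r\alpha.$$
Writing $k_j=\deg(K^j\alpha^{r-1-j})$, we have
$$\shRVol(M)=\sum_{j=0}^{r-1}\binom{r-1}{j}r^{r-1-j}k_j.\eqno{(4)}$$
The function $F\mapsto\rk F-|F\cap B|$ is submodular and vanishes at $\varnothing$ and $E$. Hence $K$ is nef, as is $\alpha$, and all $k_j$ are non-negative \cite{AHK}.

Multiplication by $\alpha$ turns the Bergman class of a matroid into that of its truncation \cite{HK}. So $k_0,k_1,k_2$ can be computed in the Chow ring of the truncation of $M$ to rank three. In that ring
$$x_{\{e\}}=\alpha-\sum_{L\ni e}x_L,\qquad\deg\alpha^2=1,\qquad\deg x_L^2=-1,$$
and $\alpha x_L=x_Lx_{L'}=0$ for $L\ne L'$. The class $K$ restricts to
$$\sum_e x_{\{e\}}+2\sum_Lx_L-r\alpha=\nu\alpha-\sum_L(|L|-2)x_L.$$
Therefore $k_0=1$, $k_1=\nu$ and $k_2=\Delta(M)$. The terms of (4) with $j=0,1$ add up to
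$$r^{r-1}+(r-1)r^{r-2}\nu=r^{r-2}\bigl((n-r+1)(r-1)+1\bigr),$$
which proves the inequality. Equality forces $\Delta(M)=0$, and Lemma \ref{lDelta} identifies $M$.

Conversely, let $M$ be the direct sum of a line $L$ and coloops. For $e\in L$, put $z_e=\sum_{F\cap L=\{e\}}x_F$. For distinct $e,f\in L$, the linear relations give $z_e=z_f$, and incomparability gives $z_ez_f=0$. Thus $K=\sum_{e\in L\setminus B}z_e$ satisfies $K^2=0$, and all terms of (4) with $j\geqslant2$ vanish. $\quad\Box$

\section{Geography of linear spaces}

Section \ref{Smod} introduces convenient coordinates and four modifications of a linear space. Theorem \ref{thgeo} is proved in Section \ref{Ssparse} for slopes close to 2, and in Section \ref{Sdense} for the remaining slopes. Theorem \ref{threp} is proved in Section \ref{Srep} and illustrated in Section \ref{Sexa}.

\subsection{Modifications of a linear space}\label{Smod}

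For a linear space with $n$ points and $\ell$ lines, formulas (1) give
$$\delta:=3c_2-c_1^2=\ell-n,\qquad \sigma:=c_1^2-2c_2=\sum_L(|L|-2)-n+3.\eqno{(5)}$$
Conversely, $c_2=\delta+\sigma$ and $c_1^2=2\delta+3\sigma$. Using $\sum_L\binom{|L|}{2}=\binom n2$, we also obtain
$$c_1^2-c_2=\binom{n-3}{2}-\sum_L\binom{|L|-2}{2}.\eqno{(6)}$$
A projective plane of order $q$ has $\delta=0$ and $\sigma=\sigma_q:=(q-1)^2(q+1)$.

To specify a linear space, it is enough to list its lines with at least three points, any two of which share at most one point. The remaining pairs of points are then two-point lines.

\begin{lemma}\label{lpack}
Let $m\geqslant40$, and let $t,u$ be non-negative integers with $t+u\leqslant m^2/64$. There is a linear space $G(m,t,u)$ on $m$ points with $t$ lines of size three, $u$ lines of size four, and all other lines of size two.
\end{lemma}

{\sc Proof.} Choose a prime $p$ with $m/8<p\leqslant m/4$, and identify $4p$ of the points with $\{0,1,2,3\}\times\F_p$. Since $p>3$, any two of the $p^2$ quadruples $\{(i,x+iy)\,|\,i=0,1,2,3\}$, $x,y\in\F_p$, share at most one point. Take $u$ of them, and take three points from each of $t$ others. $\quad\Box$

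\vspace{1ex}

The next lemma is read off from (5).

\begin{lemma}\label{lmod}
The following operations change $(\delta,\sigma)$ by the indicated vectors.

1) Deleting a point that lies on $q+1$ lines, all of size at least three: $(1,-q)$.

2) Adding a {\bf free point}, joined to each of the $n$ old points by a two-point line: $(n-1,-1)$.

3) {\bf Detaching} a point $e$ from a line $L$ of size $m\geqslant3$, that is, replacing $L$ with $L\setminus e$ and $m-1$ two-point lines through $e$: $(m-1,-1)$.

4) Replacing a line of size $m$ with the lines of $G(m,t,u)$ on the same points:
$$\Bigl(\tbinom m2-1,\;2-m\Bigr)+t\cdot(-2,1)+u\cdot(-5,2).$$
\end{lemma}

The vectors $(-2,1)$ and $(-5,2)$ form a basis of $\Z^2$. This will allow us to correct small errors in both coordinates at once.

\subsection{Slopes close to 2}\label{Ssparse}

\begin{prop}\label{psparse}
For sufficiently large $b$, and every integer $\sigma$ with
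$$-\sqrt{2b}+6b^{1/4}\leqslant\sigma\leqslant b/100,$$
there is a linear space with $c_2=b$ and $c_1^2=2b+\sigma$.
\end{prop}

{\sc Proof.} Let $n$ be the smallest integer with $n\geqslant 4$ and $\binom{n-3}{2}\geqslant b+\sigma$. Put $A=\binom{n-3}{2}-b-\sigma$. Then $0\leqslant A<n$ and
$$\sqrt{2b}-2\leqslant n-3\leqslant\sqrt{2.02\,b}+2.$$
By Gauss's theorem on triangular numbers, $A=\binom{x_1}{2}+\binom{x_2}{2}+\binom{x_3}{2}$ with $1\leqslant x_i\leqslant\sqrt{2n}+1$. For large $b$, this gives $x_1+x_2+x_3\leqslant5.1\,b^{1/4}$. Hence the integer
$$t=\sigma+n-3-x_1-x_2-x_3$$
is non-negative. It is also at most $b/100+n\leqslant n^2/200+n$.

On $n$ points, place three disjoint lines of sizes $x_i+2$. On the remaining $m=n-O(\sqrt n)$ points, place $G(m,t,0)$, which exists by Lemma \ref{lpack}. By (5), the resulting linear space has $c_1^2-2c_2=\sigma$. By (6), it has $c_1^2-c_2=b+\sigma$. $\quad\Box$

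\subsection{The remaining slopes}\label{Sdense}

We use the theorem of Baker, Harman and Pintz \cite{BHP}: for all sufficiently large $x$, the interval $[x-x^{0.525},x]$ contains a prime.

\begin{prop}\label{pdense}
For sufficiently large $\sigma$, every integer pair $(\delta,\sigma)$ with $\sigma^{0.51}\leqslant\delta\leqslant99\,\sigma$ occurs for a linear space.
\end{prop}

{\sc Proof.} All implied constants below are absolute. Put $y=\sigma^{1/3}$, and choose a prime $q$ with $y+2\leqslant q\leqslant y+2y^{0.525}$. Since $(y+1)^3\leqslant\sigma_q\leqslant q^3$, we have
$$q^2\leqslant\sigma_q-\sigma=O(q^{2.525}).$$
We start from the projective plane over $\F_q$ with a chosen line at infinity. We denote the invariants after the $i$-th step by $(\delta^{(i)},\sigma^{(i)})$.

\vspace{1ex}

{\it Step 1.} Put $m=\lfloor q^{2/3}\rfloor$ and $w=\lfloor q^{5/4}\rfloor$. Delete all but $m$ of the points at infinity, and replace the line at infinity with $G(m,w,w)$. By Lemma \ref{lmod},
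$$\delta^{(1)}=O(q^{4/3}),\qquad\sigma^{(1)}=\sigma_q-q(q+1-m)+2-m+3w.$$
In particular, $\sigma_q-q^2\leqslant\sigma^{(1)}\leqslant\sigma_q$, so $0\leqslant\sigma^{(1)}-\sigma=O(q^{2.525})$.

\vspace{1ex}

{\it Step 2.} Put $N=\lfloor(\sigma^{(1)}-\sigma)/q\rfloor=O(q^{1.525})$. Choose $X\subset\F_q$ with $|X|=\lceil\sqrt N\rceil=o(q)$, and delete $N$ affine points belonging to $X\times X$. An affine line loses at most $|X|$ points at this step, so it retains more than $q/2+1$ points. Thus Lemma \ref{lmod}(1) applies to every deletion, and
$$\delta^{(2)}=O(q^{1.525}),\qquad\sigma^{(2)}=\sigma+O(q).$$
Since $\delta\geqslant\sigma^{0.51}=y^{1.53}$, we have $\delta^{(2)}\leqslant\delta$.

\vspace{1ex}

{\it Step 3.} Add free points for as long as the first invariant does not exceed $\delta$. Each addition raises it by at least $q^2/2$, and $\delta\leqslant99q^3$, so we add $O(q)$ points. The total number of points stays below $2q^2$. Hence
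$$0\leqslant\delta-\delta^{(3)}<2q^2,\qquad\sigma^{(3)}=\sigma+O(q).$$

\vspace{1ex}

{\it Step 4.} Detach one point from each of several of the $q^2+q$ affine lines, again for as long as the first invariant does not exceed $\delta$. Each operation raises it by an amount between $q/2$ and $q$, so at most $4q$ lines are used. We obtain
$$(\delta^{(4)},\sigma^{(4)})=(\delta,\sigma)+O(q).$$

{\it Step 5.} There are integers $t',u'=O(q)$ such that
$$(\delta,\sigma)-(\delta^{(4)},\sigma^{(4)})=t'\cdot(-2,1)+u'\cdot(-5,2).$$
Steps 2--4 did not affect the lines of $G(m,w,w)$. Replace them with the lines of $G(m,w+t',w+u')$. This space exists by Lemma \ref{lpack}, because $q=o(w)$ and $w=o(m^2)$. The result has the invariants $(\delta,\sigma)$. $\quad\Box$

\vspace{1ex}

{\sc Proof of Theorem \ref{thgeo}.} Put $\sigma=a-2b$ and $\delta=3b-a$. If $\sigma\leqslant b/100$, apply Proposition \ref{psparse}. Otherwise $\delta=b-\sigma\leqslant99\sigma$ and $\delta\geqslant b^{0.51}\geqslant\sigma^{0.51}$, so Proposition \ref{pdense} applies. $\quad\Box$

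\subsection{Non-representable pairs}\label{Srep}

Take an affine plane, choose some of its parallel classes, and add one point at infinity to all lines of each chosen class. Arrange the new points into a projective plane or a near-pencil (a linear space in which all points but one are collinear). The result is called an {\bf inflated affine plane}. Its points at infinity are not all collinear. If the affine plane has order $k$, then $\delta=k$.

\begin{theor}[Totten \cite{Tot}, see also \cite{Fow}]\label{thtot}
A linear space with $n$ points and $\delta^2\leqslant n$ is one of the following:

1) a near-pencil, or Lin's cross (a linear space on six points);

2) a projective plane of order $k$ with at most $k$ points and no lines deleted;

3) an affine plane, an affine plane with one point at infinity, or the latter with one affine point deleted;

4) an inflated affine plane.
\end{theor}

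\begin{lemma}\label{linfl}
An inflated affine plane of order $k\geqslant3$ is not representable over any field.
\end{lemma}

{\sc Proof.} Suppose that it is represented in the projective plane over a field $\F$. Choose three non-collinear points at infinity as the vertices of the coordinate triangle. No affine point is collinear with two of them, so the $k^2$ affine points lie in the torus $(\F^*)^2$. In the coordinates $(x,y)$ of this torus, the three corresponding parallel classes consist of level sets of $x$, $y$ and $x/y$.

The first two classes show that the affine points form a product $X\times Y$ with $|X|=|Y|=k$. The third shows that the set of ratios $X/Y$ has $k$ elements, so $X/y=X/y'$ for all $y,y'\in Y$. Let $H$ be the group generated by the ratios $y/y'$. It acts freely on $X$ and has at least $k$ elements. Hence $|H|=k$, and $X$ and $Y$ are cosets of $H$. Rescaling the coordinates, we may assume $X=Y=H$. The group $H$ consists of $k$ distinct roots of $z^k-1$, so $k\ne0$ in $\F$, and the elements of $H$ sum to zero.

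Since $k\geqslant3$, there is a fourth parallel class. A line of this class contains none of the three vertices, so it has an equation $y=cx+d$ with $cd\ne0$. On its $k$ affine points, both $x$ and $y$ run through $H$. Summing the equation over these points gives $0=kd$, a contradiction. $\quad\Box$

\vspace{1ex}

{\sc Proof of Theorem \ref{threp}.} Detach a point from one line of the projective plane over $\F_q$. The result has $(\delta,\sigma)=(q,\sigma_q-1)$, which gives the stated Chern numbers.

Simplification preserves both Chern numbers and representability. By Lemma \ref{linfl}, it is therefore enough to prove that every linear space with these invariants is an inflated affine plane: its order will then be $\delta=q\geqslant 3$.

Let such a space have $n$ points, and thus $n+q$ lines. We first show that $n>q^2$. For every integer $m$, the inequality $(m-q)(m-q-1)\geqslant0$ can be rewritten as
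$$2q(m-1)\leqslant m(m-1)+q(q-1).$$
Summing over the lines and using (1), we get
$$c_2\leqslant f(n):=\frac{n(n-1)+q(q-1)(n+q)}{2q}-2n+3.$$
The function $f$ is convex. For $q\geqslant3$, both
$$f(0)=\tfrac12q(q-1)+3\qquad\mbox{and}\qquad f(q^2)=q^3-2q^2-q+3$$
are smaller than $c_2=q^3-q^2$. So $n>q^2=\delta^2$, and Theorem \ref{thtot} applies.

Case 1 is excluded, because $\delta>0$ and $n>9$. In cases 2 and 3, the order $k$ of the plane is at least 3, since $n>9$. By (5), the pair $(\delta,\sigma)$ is then one of
$$(j,\,\sigma_k-jk)\ \mbox{ with } j\leqslant k,\qquad (k,\,\sigma_k-k^2-k+2),$$
$$(k-1,\,\sigma_k-k^2+1),\qquad (k,\,\sigma_k-k^2-k+1).$$
The condition $\delta=q$ forces $k\geqslant q$. If $k=q$, then $\sigma\leqslant\sigma_q-q^2<\sigma_q-1$. If $k>q$, only the first and third pairs are possible, and
$$\sigma\geqslant\sigma_k-k^2+1=(k-2)(k^2-1)>(k-2)^2k=\sigma_{k-1}\geqslant\sigma_q.$$
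Both conclusions contradict $\sigma=\sigma_q-1$. Only case 4 remains. $\quad\Box$

\subsection{Example}\label{Sexa}

For $q=3$, the linear space in Theorem \ref{threp} has 13 points, twelve lines of size four, one line of size three and three lines of size two. By (1),
$$c_1^2=9-65+12\cdot8+5+3\cdot2=51,\qquad c_2=3-26+12\cdot3+2+3=18.$$
Thus no line arrangement over any field has the Chern numbers $(51,18)$.

The assumption $q\geqslant3$ is necessary. For $q=2$ the same construction gives the non-Fano matroid, with Chern numbers $(10,4)$, which is representable over every field of characteristic different from 2.

\end{document}
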